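\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Isolated singularities with a gradient term]{Isolated singularities of $\Delta u+u^p|\nabla u|^q=0$:\\ classification and symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of $\Delta u+u^p|\nabla u|^q=0$ in a punctured ball of $\R^n$, for indices at which the Liouville theorem holds and on the critical curve bounding them.
\begin{enumerate}
\item[1.] Using a scale-invariant monotonicity formula, we extend the Gidas--Spruck classification of isolated singularities to an explicit region of indices. For $q=\frac1{n-1}$ this region reaches the critical exponent, where we prove the analogue of the Caffarelli--Gidas--Spruck theorem. For each fixed $q<1$ it covers the Liouville range asymptotically as $n\to\infty$.
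\item[2.] In every dimension $n\ge4$ the classification is false in part of the Liouville region, and on an unbounded arc of the critical curve. For $q=1$, symmetry first breaks at an exponent $p$ of exact order $n^{-1/2}$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $n\ge3$, $0<q<2$ and $p\in\R$. By a solution of
\begin{equation}\label{eq}
\Delta u+u^p|\nabla u|^q=0
\end{equation}
we always mean a positive $C^2$ solution.

For the Lane--Emden equation ($q=0$) the classical theory has a global half and a local half. Gidas--Spruck \cite{GS} proved that there are no entire solutions for $1<p<\frac{n+2}{n-2}$. They also proved that, if moreover $p>\frac n{n-2}$, every nonremovable isolated singularity is asymptotic to the radial power solution. At $p=\frac{n+2}{n-2}$, Caffarelli--Gidas--Spruck \cite{CGS} showed that singularities are asymptotic to radial Fowler solutions.

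Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} began the corresponding program for $q>0$ and found the critical curve for radial entire solutions. Ma--Wu \cite{MW} and Lu \cite{Lu} proved the Liouville theorem up to this curve for $q\le\frac1{n-1}$ and $q\le1-\frac1{\sqrt{n-1}}$ respectively. Wu--Yan--Zhu have since completed the global half.

\begin{thmA}[\cite{WYZ1,WYZ2}]
(i) If $q\ge1$, or if $q<1$ and $p+q-1<\frac{(2-q)^2}{(n-2)(1-q)}$, every solution of \eqref{eq} on $\R^n$ is constant.

(ii) If $q<1$ and $p+q-1=\frac{(2-q)^2}{(n-2)(1-q)}$, every nonconstant solution on $\R^n$ is, up to translation and scaling, the radial solution $\big(c_{n,q}+|x|^{\frac{2-q}{1-q}}\big)^{-\frac{(n-2)(1-q)}{2-q}}$.
\end{thmA}

Our subject is the local half. We assume throughout that
\begin{equation}\label{range}
(n-2)p+(n-1)q>n.
\end{equation}
This is the range in which \eqref{eq} has the singular solution
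\[
U_*(x)=\Lambda|x|^{-\alpha},\qquad \alpha=\frac{2-q}{p+q-1}\in(0,n-2),\qquad \Lambda^{p+q-1}=\alpha^{1-q}(n-2-\alpha).
\]
Lu \cite[Theorem 1.6]{Lu} showed that the Liouville theorem implies local gradient estimates, and these are attained by $U_*$. The case $q=0$ suggests much more.

\smallskip
\textbf{Question:} Where the Liouville theorem holds, is every nonremovable isolated singularity asymptotic to $U_*$? On the critical curve, is it asymptotically radial?
\smallskip

Radial and homogeneous solutions were studied in \cite{BGV}, and the case $p=0$ in \cite{BGV0}. For $p,q>0$ in the range \eqref{range} we know of no classification without symmetry assumptions. For the $m$-Laplace Lane--Emden equation both answers are positive, by recent work of Xu--Yang \cite{XY} and Yang \cite{Y}. That equation is variational, whereas \eqref{eq} is neither variational nor Kelvin invariant. We prove that both answers are positive for some indices and negative for others.

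\subsection{Main results}
The following notation is fixed.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}\hline
$k,\ \beta$ & $k=n-2$, \ $\beta=k/(k+1)$\\\hline
$l,\ M,\ \theta$ & $l=p+q-1$, \ $M=2-q$, \ $\theta=1-q$\\\hline
$K,\ X$ & $K=k-\alpha$, \ $X=MK$\\\hline
$\delta$ & $\delta=k-X=\alpha-\theta K=M^2/l-k\theta$\\\hline
$B^*,\ \bar u(r)$ & $B_1\setminus\{0\}$, and the mean of $u$ over $\partial B_r$\\\hline
\end{tabular}
\end{center}
The Liouville region is $\{\delta>0\}$ and the critical curve is $\{\delta=0\}$. A singularity is \emph{removable} if $u$ extends to a solution in $B_1$. The order of a singularity is the same throughout the Liouville region.

\begin{thm}\label{rate}
Let $\delta>0$ and let $u$ solve \eqref{eq} in $B^*$. Then either the singularity is removable, or $C^{-1}\le|x|^\alpha u(x)\le C$ near $0$.
\end{thm}

Our main result identifies the profile.

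\begin{thm}\label{main}
Let $u$ solve \eqref{eq} in $B^*$, and assume one of the following:
\begin{enumerate}
\item $q\le1$ and $\displaystyle p+q-1<\frac{(2-q)^2}{(n-2)(1-q)+4\sqrt{n-2}\,\big|q-\frac1{n-1}\big|}$;
\item $(n-2)p+(n-1)q\le n+2$;
\item $p\le0$.
\end{enumerate}
Then either the singularity is removable, or $\lim_{x\to0}|x|^\alpha u(x)=\Lambda$.
\end{thm}

We actually prove this on the following set, which contains cases (1) and (3).

\begin{definition}[Admissible set]\label{adm}
A pair $(p,q)$ satisfying \eqref{range} belongs to $\mathbb A(n)$ if there is $s\in(\beta,k)$ such that
\[
\big(sX-(k-s)(M-s)\big)^2<4X(k-s)(s-\beta)(s-\theta).
\]
\end{definition}

For $q=\frac1{n-1}$, condition (1) is exactly the Liouville condition. In this case we also treat the endpoint, with no assumption on the growth of $u$.

\begin{thm}\label{crit}
Let $q=\frac1{n-1}$, $\delta=0$, and let $u$ solve \eqref{eq} in $B^*$. Then either the singularity is removable, or
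\[
u(x)=U(|x|)\big(1+O(|x|^\gamma)\big)\qquad\text{as }x\to0
\]
for some $\gamma>0$ and some radial solution $U$ on $\R^n\setminus\{0\}$ such that $r^\alpha U(r)$ is constant or periodic in $\ln r$.
\end{thm}

Neither theorem extends to all indices.

\begin{thm}\label{break}
Let $n\ge4$. There are an absolute constant $C_0$ and a number $\e_n>0$ with the following property. If
\begin{enumerate}
\item $q=1$ and $p\ge C_0/\sqrt{n-2}$, or
\item $|q-1|\le\e_n$, $p\ge1/\e_n$ and $\delta\ge0$,
\end{enumerate}
then \eqref{eq} has a solution $|x|^{-\alpha}w(x/|x|)$ on $\R^n\setminus\{0\}$ with $w$ smooth, positive and nonconstant on $S^{n-1}$.
\end{thm}

\begin{rmk}
(A) Case (2) of Theorem \ref{break} contains the whole part of the critical curve with $q$ close to $1$. Thus the analogues of the Gidas--Spruck and Caffarelli--Gidas--Spruck theorems both fail for \eqref{eq} in general.

(B) For fixed $q<1$, the ratio of the bound in Theorem \ref{main}(1) to the Liouville threshold tends to $1$ as $n\to\infty$. For $q=1$ the bound reads $p<\frac14(n-1)(n-2)^{-3/2}$. By Theorem \ref{break}(1), this is optimal up to an absolute factor.

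(C) We do not determine the exact boundary of the region of symmetry. In particular, we leave open whether symmetry can break when $n=3$ or when $0<q<\frac1{n-1}$.
\end{rmk}

\subsection{New contributions and ideas}\leavevmode

$\bullet$ \textbf{A monotonicity formula.}
Vector fields built from powers of $u$ and $|\nabla u|$ are the usual tool for Liouville theorems \cite{GS,BGV,MW}. We choose the exponents differently: the flux is scale invariant, and the divergence vanishes on $U_*$. The flux then replaces the missing energy. This resembles the level-set formulas for harmonic functions in \cite{Co,AM}. When $q=\frac1{n-1}$ and $\delta=0$, the divergence vanishes on \emph{all} radial solutions, and the flux also serves as a one-sided Pohozaev invariant.

$\bullet$ \textbf{Moving spheres with moving centers.}
The Kelvin transform of a solution need not be a subsolution, so the method of moving spheres \cite{LZ} does not apply directly. We move all spheres at once. Stationarity with respect to the center gives the missing gradient inequality at the contact point.

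$\bullet$ \textbf{Counting intersections with a cylindrical solution.}
The constant profile on $S^{n-1}$ is nondegenerate when $\delta\ge0$, so Theorem \ref{break} is not a local bifurcation result. We compare instead with the solution that is singular along a line. For supercritical Lane--Emden equations, that solution was used in \cite{DGW} to construct nonradial solutions.

\subsection{Organization of the paper}
Section \ref{S2} sets up the blow-up framework and proves Theorem \ref{rate}. Section \ref{S3} contains the monotonicity formula. Theorems \ref{main}, \ref{crit} and \ref{break} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. The appendix estimates $\mathbb A(n)$.

\section{The framework of the classification}\label{S2}

Following \cite{Lu}, put
\[
\N=\N(u)=|\nabla\ln u|+u^{\frac{p-1}2}|\nabla u|^{\frac q2}.
\]
The rescaling $u_r(x)=r^\alpha u(rx)$ preserves \eqref{eq} and multiplies $\N$ by $r$. The next lemma is the compactness step of \cite[Section 8]{Lu}; we include a short proof.

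\begin{lem}\label{blow}
Let $u_j$ be solutions in $B_{R_j}$, with $R_j\to\infty$, $\N(u_j)\le C$ and $\N(u_j)(0)=1$. Then a subsequence converges in $C^2_{\rm loc}$ to a nonconstant entire solution.
\end{lem}

\begin{proof}
The functions $v_j=u_j/u_j(0)$ satisfy $|\nabla\ln v_j|\le C$ and $|\Delta v_j|\le C^2v_j$, so a subsequence converges in $C^1_{\rm loc}$. It suffices to exclude $u_j(0)\to0$ and $u_j(0)\to\infty$. In the first case the limit is positive and harmonic, hence constant, and $\N(u_j)(0)\to0$.

In the second case let $\e_j=u_j(0)^{-l/q}$. Then $|\nabla v_j|\le C'\e_j$ in $B_1$ and $|\nabla v_j(0)|/\e_j\to1$. Hence $\e_j^{-2}(v_j(\e_jx)-1)$ subconverges to an entire function $z$ with $-\Delta z=|\nabla z|^q$ and $0<\sup|\nabla z|<\infty$. After passing to a limit of translates, some directional derivative $\partial_ez$ attains the value $\sup|\nabla z|$. By the strong maximum principle $\partial_ez$ is constant. So $z$ is affine and nonconstant, which contradicts its equation.
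\end{proof}

We use the doubling lemma \cite[Lemma 5.1]{PQS} in this form: if $u$ is a solution in $B(x,d)$ and $d\,\N(x)>2R$, there is $x'$ with $\N(x')\ge\N(x)$ such that $\N\le2\N(x')$ on $B(x',R/\N(x'))\subset B(x,d)$. For $\delta>0$, this lemma, Lemma \ref{blow} and Theorem A give Lu's estimate
\begin{equation}\label{grad}
\N(u)\le C/|x|\qquad\text{near }0.
\end{equation}
Whatever the value of $\delta$, \eqref{grad} makes $u(x)$ comparable with $\bar u(|x|)$. It also gives $|\nabla u^{l/q}|\le C|x|^{-2/q}$, and hence $u\le C|x|^{-\alpha}$ by integration along rays.

\begin{lem}\label{remov}
For every $C_1$ there is $\e_0>0$ such that, if $|x||\nabla\ln u|\le C_1$ and $|x|^\alpha u\le\e_0$ near $0$, the singularity is removable.
\end{lem}

\begin{proof}
Fix $0<\gamma<\min(\alpha,K)$. For small $\e_0$ we have $-\Delta u=Lu$ with $L=u^l|\nabla\ln u|^q\le\gamma(k-\gamma)|x|^{-2}$. Thus $|x|^{-\gamma}$ and $|x|^{\gamma-k}$ are positive supersolutions of $-\Delta-L$, and $u=o(|x|^{\gamma-k})$. The maximum principle gives $u\le C|x|^{-\gamma}$. Now $L\le C|x|^{2b-2}$ with $2b=l(\alpha-\gamma)$, so $2-|x|^b$ is a supersolution near $0$, and $u$ is bounded. Being superharmonic, $u$ is also bounded away from zero, and \eqref{eq} holds across $0$ in the sense of distributions.

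Suppose $|\nabla u|\le C|x|^{-a}$ with $a\le1$. Then $|\Delta u|\le C|x|^{-aq}$. If $aq<1$, it follows that $\nabla u$ is bounded. Otherwise $a$ can be replaced by any number larger than $aq-1$, and $aq-1\le a-M$. Starting from $a=1$, finitely many steps show that $\nabla u$ is bounded. Schauder theory gives $u\in C^2(B_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Only the lower bound remains. Put $w(r)=r^\alpha\bar u(r)$. If the singularity is not removable, then $\limsup_{r\to0}w>0$ by Lemma \ref{remov}. Suppose $w(r_j')\to0$ for some $r_j'\to0$. Fix a small $\e<\limsup w$, and let $r_j$ be the first radius above $r_j'$ with $w=\e$. Then $r_j\to0$, and $r_j'/r_j\to0$ by \eqref{grad}. A subsequence of $u_{r_j}$ converges to a solution $U\le C|x|^{-\alpha}$ on $\R^n\setminus\{0\}$ with $|x|^\alpha U\le C\e$ in $B^*$. By Lemma \ref{remov}, $U$ is entire. It is not constant, contrary to Theorem A.
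\end{proof}

Suppose now that
\begin{equation}\label{two}
|x|\,\N(u)\le C,\qquad C^{-1}\le|x|^\alpha u\le C\qquad\text{near }0.
\end{equation}
Let $\mathcal T$ be the set of subsequential limits of $u_r$ as $r\to0$. It is compact in $C^2_{\rm loc}(\R^n\setminus\{0\})$ and invariant under rescaling, and its elements satisfy \eqref{two} everywhere. The convergence is smooth wherever the limit has nonzero gradient.

A radial $U\in\mathcal T$ has $U'<0$, because $r^{n-1}U'$ is nonincreasing and $U(0+)=\infty$. In the variable $t=\ln r$, the functions $w=r^\alpha U$ and $z=-r^{\alpha+1}U'$ solve
\begin{equation}\label{ode}
\dot w=\alpha w-z,\qquad \dot z=-Kz+w^pz^q.
\end{equation}
The function
\[
E(w,z)=\int_{\alpha w}^z(\tau-\alpha w)\tau^{-q}\,d\tau+\int_\Lambda^w\tau^\theta(\tau^l-\Lambda^l)\,d\tau
\]
is nonnegative on $(0,\infty)^2$. Its only critical point is the nondegenerate minimum $(\Lambda,\alpha\Lambda)$, where it vanishes. Along \eqref{ode},
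\begin{equation}\label{lyap}
\dot E=\delta\,(\alpha w-z)\int_z^{\alpha w}\tau^{-q}\,d\tau.
\end{equation}

\section{A fundamental lemma}\label{S3}

Let $u$ be a solution in an open set, and put
\[
V=(u/\Lambda)^{-1/\alpha},\qquad g=|\nabla V|,\qquad D=K(g^{-M}-1).
\]
Then $U_*$ corresponds to $V=|x|$, and \eqref{eq} becomes
\begin{equation}\label{V}
V\Delta V=(1+\alpha)g^2+Kg^q=g^2(k+1+D).
\end{equation}
On $\{g>0\}$ the function $V$ is smooth. There let $\nu=\nabla V/g$. For the level sets, let $H=\dv\nu$ be the mean curvature, $A^\circ$ the trace-free second fundamental form and $\nabla_T$ the tangential gradient. Put
\[
\Xi=\frac{VH}g-(k+1),\qquad Y=H\nu-\nabla_T\ln g=\frac{\Delta V\,\nu-\nabla g}{g}.
\]
For $0<s<k$ define $\omega=(k-s)/X$ and
\begin{gather*}
W=V^{-k}g^s\,Y-V^{-k-1}g^s(k+\omega D)\nabla V,\\
\mathcal Q(\Xi,D)=(s-\beta)\Xi^2-\big(s-\omega(M-s)\big)\Xi D+\omega(s-\theta)D^2.
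\end{gather*}

\begin{lem}\label{id}
On $\{g>0\}$ we have $-\dv W=\mathcal D$, where
\[
\mathcal D=V^{-k}g^s\big(|A^\circ|^2+s|\nabla_T\ln g|^2\big)+V^{-k-2}g^{s+2}\mathcal Q(\Xi,D).
\]
\end{lem}

\begin{proof}
Since $\nabla_T\ln g=\nabla_\nu\nu$,
\begin{equation}\label{divY}
\dv Y=H^2-\partial_i\nu_j\,\partial_j\nu_i=\beta H^2-|A^\circ|^2.
\end{equation}
From $\Delta V=gH+\partial_\nu g$ and \eqref{V} we get $\partial_\nu\ln g=(g/V)(D-\Xi)$. Also $\partial_\nu D=-(MD+X)\,\partial_\nu\ln g$. Therefore
\begin{align*}
\dv(V^{-k}g^sY)={}&-V^{-k}g^s\big(|A^\circ|^2+s|\nabla_T\ln g|^2\big)\\
&+V^{-k-2}g^{s+2}(k+1+\Xi)\big(sD-(s-\beta)\Xi\big),
\end{align*}
while the divergence of $V^{-k-1}g^s(k+\omega D)\nabla V$ equals
\[
V^{-k-2}g^{s+2}\Big[(k+\omega D)\big(D+s(D-\Xi)\big)-\omega(MD+X)(D-\Xi)\Big].
\]
Subtract the first expression from the second. The terms linear in $(\Xi,D)$ add up to $(k-s-\omega X)(D-\Xi)=0$, and the quadratic terms add up to $\mathcal Q$.
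\end{proof}

To cross the critical set of $u$, write
\[
W=-\tfrac1sV^{-k}\nabla g^s+W_1,\qquad W_1=V^{-k-1}g^s\big(1+(1-\omega)D\big)\nabla V,
\]
and set $W_1=0$ and $\mathcal D=0$ on $\{g=0\}$. Note that $|W_1|\le CV^{-k-1}(g^{s+1}+g^{s-\theta})$.

\begin{lem}[Monotonicity formula]\label{mono}
Assume that $s\ge\theta$ and that $\mathcal Q$ is positive semidefinite. Then $-\dv W\ge\mathcal D$ in the sense of distributions. That is, for $0\le\varphi\in C_c^\infty$,
\begin{equation}\label{weak}
\int\varphi\,\mathcal D\le\int\Big(\tfrac1sg^s\dv(V^{-k}\nabla\varphi)+W_1\cdot\nabla\varphi\Big).
\end{equation}
If in addition $u$ satisfies \eqref{two}, then $\mathcal D\equiv0$ for every $U\in\mathcal T$.
\end{lem}

\begin{proof}
Let $B(g)=g^s(k+\omega D)$. For $0<\e<1$ the field
\[
W_\e=V^{-k}(g^s-\e^s)_+\,Y-V^{-k-1}B(\max(g,\e))\nabla V
\]
is locally Lipschitz. Almost everywhere on $\{g\le\e\}$,
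\[
-\dv W_\e=KB(\e)V^{-k-2}(g^q-g^2)\ge0.
\]
On $\{g>\e\}$, by \eqref{divY},
\begin{align*}
-\dv W_\e&=\mathcal D+\e^sV^{-k}\big(\beta H^2-|A^\circ|^2-kgH/V\big)\\
&\ge\big(\mathcal D-\e^sV^{-k}|A^\circ|^2\big)-C\e^sV^{-k-2}g^2.
\end{align*}
The last bracket is nonnegative and increases to $\mathcal D$ as $\e\downarrow0$.

Next, $W_\e$ is the sum of $-V^{-k}\nabla\int_0^g(\tau^s-\e^s)_+\frac{d\tau}\tau$ and a field that converges pointwise to $W_1$. That field is locally bounded uniformly in $\e$, because $s\ge\theta$. Hence $W_\e\to W$ in distributions, and \eqref{weak} follows by monotone convergence.

Under \eqref{two}, $V$ is comparable with $|x|$ and $g$ is bounded. Take $\varphi=\eta(x)(1-\eta(x/r))$, where $\eta$ is a fixed cutoff equal to $1$ near $0$. The right side of \eqref{weak} stays bounded as $r\to0$, so $\mathcal D$ is integrable near $0$. The measure $\mathcal D\,dx$ is invariant under rescaling. Thus its mass for $u_r$ on any fixed annulus tends to zero, which proves the last claim.
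\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

\begin{proof}[Proof for $(p,q)\in\mathbb A(n)$, including cases (1) and (3)]
The inequality in Definition \ref{adm} says that $\mathcal Q$ is positive definite, and it forces $s>\theta$. Since $\mathcal Q(1,1)=\omega-\beta>0$, we have $X<(k-s)/\beta<k$. So $\delta>0$, and a nonremovable singularity satisfies \eqref{two}.

By Lemma \ref{mono}, each $U\in\mathcal T$ has $D=\Xi=0$ and $A^\circ=0$ on $\{g>0\}$. Hence $g$ takes only the values $0$ and $1$, and so $g\equiv1$. It follows that $\nabla^2V=(I-\nu\otimes\nu)/V$, that is, $\nabla^2(V^2/2)=I$. As $V$ is comparable with $|x|$, we get $V=|x|$. Thus $\mathcal T=\{U_*\}$. Lemma \ref{app} shows that this covers cases (1) and (3).
\end{proof}

\begin{proof}[Proof in case (2)]
Here $kl\le4-q$, so $\delta\ge kq/(4-q)>0$ and we may again assume \eqref{two}. For $|y-z|\ge\lambda$ let
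\[
U_{z,\lambda}(y)=\Big(\frac\lambda{|y-z|}\Big)^kU\Big(z+\frac{\lambda^2(y-z)}{|y-z|^2}\Big).
\]
Let $\kappa\in[0,1]$ be the largest number such that $U_{z,\lambda}\le U$ outside $B(z,\lambda)$ for all $U\in\mathcal T$ and all $0<\lambda<\kappa|z|$. Suppose that $\kappa<1$.

\emph{Step 1: a contact point.} There are $U_j\in\mathcal T$, $|z_j|=1$, $\lambda_j\to\kappa$ and $y_j$ with $(U_j)_{z_j,\lambda_j}(y_j)>U_j(y_j)$. By \eqref{two}, $|y_j|^{-\alpha}\le C\lambda_j^k|y_j-z_j|^{-k}$. As $\alpha<k$, the points $y_j$ stay away from $0$ and $\infty$. If $\kappa=0$, then $y_j-z_j\to0$. This is impossible, because $|x-z_j|^{k/2}U_j(x)$ increases along rays from $z_j$ in a ball of fixed radius. So $\kappa>0$.

Pass to limits $U,z,y$. Then translate and rescale so that $B(z,\kappa)$ becomes $B_1$. Now $U_{z,\lambda}\le U$ holds for $\lambda\le\lambda(z):=|e+\kappa z|$, where $e$ is a unit vector. Write $P=\nabla\ln U$. Differentiating this inequality on the spheres gives
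\begin{equation}\label{b}
b(x,z):=k+2P(x)\cdot(x-z)\ge0\qquad\text{whenever }|x-z|\le\lambda(z).
\end{equation}
Put $\tilde U=U_{0,1}$. Either $|y|>1$ and $\tilde U(y)=U(y)$, or $|y|=1$ and, by the mean value theorem, $b(y,0)=0$.

\emph{Step 2: where $\tilde U$ is a subsolution.} For any $|y|>1$ write $x=y/|y|^2$, $\mu=|x|$, $P=P(x)$ and $b=b(x,0)$. Then $\nabla\ln\tilde U(y)=\mu^2P-bx$, whose squared length is $\mu^2(\mu^2|P|^2+kb)$. Thus the condition
\begin{equation}\label{good}
kb>(1-\mu^2)|P|^2
\end{equation}
gives $|\nabla\tilde U(y)|>\mu^{k+1}|\nabla U(x)|$. Since $kp+(k+1)q\le n+2$, it follows that
\[
-\Delta\tilde U(y)=\mu^{n+2}\big(U^p|\nabla U|^q\big)(x)<\big(\tilde U^p|\nabla\tilde U|^q\big)(y).
\]

\emph{Step 3: no contact with $|y|>1$.} At such a contact, $z\mapsto\ln U_{z,\lambda(z)}(y)$ has a maximum at $z=0$. This means that
\[
(1-\mu^2)P+bx=-\kappa be.
\]
Here $b\ne0$, since otherwise $P=0$ and then $b=k$. Squaring, we obtain
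\[
(1-\mu^2)\big((1-\mu^2)|P|^2-kb\big)=(\kappa^2-1)b^2<0.
\]
So \eqref{good} holds, and $\Delta(U-\tilde U)<0$ at a minimum of $U-\tilde U$. This is absurd.

\emph{Step 4: no contact with $|y|=1$.} Put $N=y+\kappa e\ne0$. By \eqref{b} and the Lagrange multiplier rule in $z$, we have $P(y)=-cN$ for some $c$. From $b(y,0)=0$ we get $k=2c(1+\kappa e\cdot y)$. Hence $c>0$ and $kc>c^2|N|^2=|P(y)|^2$.

Let $x\to y$ with $\mu=|x|<1$. The equation $|x-z|=\lambda(z)$ has a solution $z=-tN$ with $t|N|^2=(1+o(1))(1-\mu)$. Then \eqref{b} gives $b(x,0)\ge(c+o(1))(1-\mu^2)$. So \eqref{good} holds near $y$, and $\tilde U$ is a subsolution there. By Step 3, $U-\tilde U>0$ outside $\overline{B_1}$, and this difference vanishes at $y$ together with its gradient. As $\nabla U(y)\ne0$, the nonlinearity is Lipschitz at the relevant values. This contradicts Hopf's lemma.

\emph{Step 5: end of the proof.} Hence $\kappa=1$. Letting the spheres tend to hyperplanes through $0$ shows that every $U\in\mathcal T$ is radial. By compactness of $\mathcal T$, the corresponding orbit of \eqref{ode} stays in a compact subset of $(0,\infty)^2$. By \eqref{lyap} and LaSalle's principle it tends to $(\Lambda,\alpha\Lambda)$ as $t\to+\infty$. Since $E$ is nonnegative and nondecreasing, $E\equiv0$ and $U=U_*$.
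\end{proof}

\section{Proof of Theorem \ref{crit}}\label{S5}

In this section $\theta=\beta$ and $X=k$, so that $\alpha=\beta K$ and $\alpha M=k-\beta$. We take $s=\beta$. Then $\omega=\beta$ and $\mathcal Q\equiv0$, so Lemma \ref{mono} applies. In terms of $u$,
\begin{equation}\label{Wu}
W=c_1|\nabla u|^\beta\big(uY-\beta^{-1}|\nabla u|\,\nu\big)-c_2u^{p+1}\nu,\qquad c_1,c_2>0.
\end{equation}
If $\nabla u\ne0$ on $\partial B_r$, let $\mathcal F(u,r)$ be the outward flux of $W$ through this sphere. It is invariant under rescaling. By Lemma \ref{mono} it is nonincreasing in $r$, and it is nonpositive if $u$ is a solution in the whole ball.

\begin{lem}\label{flux}
Let $u_j$ be solutions in $B_\rho\setminus\{0\}$ and let $t_j\downarrow0$. Suppose that $u_j/t_j\to v=a|x|^{-k}+h$ in $C^1_{\rm loc}$, where $a>0$, $h$ is harmonic in $B_\rho$ and $h(0)>0$. Then for small fixed $r$, the flux $\mathcal F(u_j,r)$ is positive for large $j$ and tends to $0$.
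\end{lem}

\begin{proof}
The convergence is smooth near $\partial B_r$. Since $p+1>M$, the quantity $t_j^{-M}\mathcal F(u_j,r)$ tends to the flux of the first term of \eqref{Wu} for $v$. Its two parts have fluxes of order $r^{-k}$, which cancel when $h=0$. Adding the constant $h(0)$ changes only the factor $u$, and contributes $c\,a^\beta h(0)$ with $c>0$. The remainder $h-h(0)$ causes relative errors $O(r^{k+1})$. So the limit is $c\,a^\beta h(0)+O(r)$.
\end{proof}

Let $\mu_u=-\Delta u/(k|S^{n-1}|)$ be the Riesz measure of $u$. By Lemma \ref{blow} there are $R_0,m_0>0$ such that $\N(0)=1$ and $\N\le2$ on $B_{R_0}$ imply $\mu_u(B_{R_0})\ge m_0$. With the doubling lemma, this gives for solutions in $B(x,d)$:
\begin{equation}\label{mass}
d\,\N(x)>2R_0\ \Longrightarrow\ \mu_u(B(x,d))\ge m_0\,\N(x')^{-K}
\end{equation}
for some $x'\in B(x,d)$ with $\N(x')\ge\N(x)$.

The next lemma is a Harnack inequality of Schoen type. The first-contact argument is in the spirit of \cite{Z}.

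\begin{lem}\label{harn}
There is $C$ such that every solution in $B_R$ satisfies
\[
R\,\N(0)\le C\qquad\text{or}\qquad R^k\,\N(0)^K\inf_{B_R}u\le C.
\]
\end{lem}

\begin{proof}
Otherwise there are solutions on $\overline{B_1}$ for which both quantities tend to infinity. Rescale them at a maximum point of $(1-|x|)^{k/K}\N(x)$. We obtain solutions $u_j$ in $B_{R_j}$ with
\[
R_j\to\infty,\qquad\N(0)=1,\qquad\N\le2^{k/K},\qquad R_j^k\inf u_j\to\infty.
\]
By Lemma \ref{blow} and Theorem A(ii), a subsequence converges to an entire solution $U$. It is the Newtonian potential of $\mu_U$, which has finite mass $a>0$. In particular $r^k\bar U(r)\le a$.

Fix $\e>0$ with $3\e<2^{-k}m_0$. Let $\rho_j$ be the first radius at which $r^k\bar u_j(r)=a+\e$. Then $\rho_j\to\infty$ and $\rho_j/R_j\to0$. From $\bar u_j(r)\ge\mu_{u_j}(B_r)(r^{-k}-R_j^{-k})$ we get $\mu_{u_j}(B_{\rho_j})\le a+\e+o(1)$. Hence $\mu_{u_j}(B_{\rho_j}\setminus B_R)\le3\e$ for a fixed large $R$ and all large $j$.

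By \eqref{mass}, $|x|\,\N\le4R_0$ for $2R\le|x|\le\rho_j/2$. In this annulus, therefore, $u_j+|x||\nabla u_j|\le C|x|^{-k}$ and $-\Delta u_j\le C|x|^{-kp-(k+1)q}$. The last function is integrable at infinity by \eqref{range}.

It follows that $\rho_j^ku_j(\rho_jx)$ subconverges in $L^1_{\rm loc}(\R^n)$ and in $C^1_{\rm loc}(B_{1/2}\setminus\{0\})$ to $a|x|^{-k}+h$, where $h$ is superharmonic in $\R^n$ and harmonic in $B_{1/2}$. Moreover $h(0)\ge\bar h(1)=\e$. Lemma \ref{flux} with $t_j=\rho_j^{-K}$ now gives a positive flux for a solution in a whole ball, a contradiction.
\end{proof}

\begin{lem}\label{critbd}
If the singularity of $u$ is not removable, then \eqref{two} holds.
\end{lem}

\begin{proof}
The function $u$ is superharmonic in $B_1$. Put $w(r)=r^\alpha\bar u(r)$. Near $0$, $\ln w$ is a Lipschitz function of $\ln r$, and $u(x)\ge c\,\bar u(|x|)$ by the weak Harnack inequality. If $\liminf_{r\to0}w>0$, then Lemma \ref{harn} gives \eqref{grad} and hence \eqref{two}. So assume that $\liminf_{r\to0}w=0$.

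\emph{Step 1: limits at scales where $w$ is small.} Let $r_j\to0$ with $t_j=w(r_j)\to0$. A subsequence of $v_j=u_{r_j}/t_j$ converges in $L^1_{\rm loc}$ to a superharmonic function $v>0$ on $\R^n$, and $\bar v_j\to\bar v$ locally uniformly. Let $\Sigma$ be the set of points $z\ne0$ near which $\N(u_{r_j})$ is unbounded. By \eqref{mass} and Lemma \ref{harn}, $\mu_v$ has an atom at each $z\in\Sigma$, whose size is bounded below locally uniformly in $z$. So $\Sigma$ is locally finite in $\R^n\setminus\{0\}$. Off $\Sigma\cup\{0\}$ the convergence is $C^1$ and $v$ is harmonic.

If $z\in\Sigma$, then $v=a|x-z|^{-k}+h$ with $h\ge0$ superharmonic, and harmonic near $z$. Lemma \ref{flux} forces $h(z)=0$, so $h\equiv0$. If $\Sigma=\emptyset$, then $v=a|x|^{-k}+b$ with $a,b\ge0$. Here $ab=0$. Otherwise Lemma \ref{flux} would give radii tending to $0$ along which $\mathcal F(u,\cdot)$ is positive and tends to $0$, contrary to monotonicity.

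Thus $v$ is constant or a multiple of $|x-z|^{-k}$ for some $z\in\R^n$. In each case $r^\alpha\bar v(r)$ has no local minimum. Consequently,
\begin{equation}\label{nomin}
\text{no sequence $r_j\to0$ satisfies }\ w(r_j)=\min_{[r_j/2,\,2r_j]}w\to0.
\end{equation}

\emph{Step 2: removability.} By \eqref{nomin} and the Lipschitz bound, $w(r)\to0$ as $r\to0$. Suppose that \eqref{grad} fails along points $x_j\to0$. We may assume that $r_j=|x_j|$ satisfies $r_{j+1}/r_j\to0$. By Step 1, $w(\tau r_j)/w(r_j)\to\min(\tau^\alpha,\tau^{-K})$. The minimum of $w$ on $[r_{j+1},r_j]$ is then attained in $(2r_{j+1},r_j/2)$, contrary to \eqref{nomin}. So \eqref{grad} holds, and Lemma \ref{remov} shows that the singularity is removable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By Lemma \ref{critbd} we may assume \eqref{two}.

\emph{Step 1: every $U\in\mathcal T$ is radial.} By Lemma \ref{mono}, $A^\circ=0$ and $\nabla_Tg=0$ wherever $\nabla U\ne0$. Given $c>0$, take the largest ball $B_\rho$ in which $U>c$, and a point $x_0\in\partial B_\rho$ with $U(x_0)=c$. By Hopf's lemma, $\nabla U(x_0)\ne0$.

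On the component of $\{U=c,\ \nabla U\ne0\}$ through $x_0$, the function $|\nabla U|$ is constant. So this component is compact. It is also umbilic, hence a round sphere. By the minimum principle $U>c$ in the ball $B^c$ that it bounds. Therefore $B^c\supset B_\rho$, and $B^c$ is the component of $\{U>c\}\cup\{0\}$ containing $0$.

Since $\nabla_Tg=0$, the nearby level sets are parallel to $\partial B^c$. So the center of $B^c$ is locally constant in $c$, and its radius is continuous. The balls shrink to $0$ as $c\to\infty$ and exhaust $\R^n$ as $c\to0$. Thus $U$ is radial.

By compactness of $\mathcal T$, $|\nabla u|$ is now comparable with $|x|^{-\alpha-1}$ near $0$.

\emph{Step 2: decay of angular derivatives.} We use Jacobi fields, as in \cite{KMPS}. The function $\psi=x_i\partial_ju-x_j\partial_iu$ solves the linearized equation and has mean zero on spheres. The function $m(t)=\max_{|x|=e^{-t}}|x|^\alpha|\psi|$ is bounded. We claim that for some $T$,
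\[
m(t)\le\tfrac12\sup_{|t'-t|\le T}m(t')\qquad\text{for all }t\ge2T.
\]
If not, rescaling and normalizing give a nonzero solution of the equation linearized at some $U\in\mathcal T$. It is bounded by $2|x|^{-\alpha}$ and has mean zero on spheres. Write one of its nonzero spherical harmonic coefficients, with eigenvalue $\lambda\ge n-1$, as $U'\eta$. Then $|\eta|\le Cr$. Since $U'$ solves the equation for $\lambda=n-1$,
\[
(\varrho\eta')'=(\lambda-n+1)\,r^{-2}\varrho\eta,\qquad\varrho=r^{(n-1)\theta}|U'|^M.
\]
Because $\delta=0$, the weight $\varrho$ is comparable with $1/r$. As $\eta(0+)=0$, after a change of sign $\eta$ and $\eta'$ are both positive at some point. From there on $\varrho\eta'$ is nondecreasing, so $\eta\ge cr^2$ for large $r$. This contradiction proves the claim.

Hence $m$ decays exponentially. By Schauder estimates, $u-\bar u$ and $|x|\nabla(u-\bar u)$ are $O(|x|^{2\gamma-\alpha})$ for some $\gamma>0$.

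\emph{Step 3: end of the proof.} The curve $\zeta(t)=(r^\alpha\bar u,-r^{\alpha+1}\bar u')$, $t=\ln r$, stays in a compact subset of $(0,\infty)^2$ as $t\to-\infty$. It solves \eqref{ode} up to an error $O(e^{2\gamma t})$. By \eqref{lyap}, $E(\zeta)$ converges. So $\zeta$ approaches either the center $(\Lambda,\alpha\Lambda)$ or one periodic orbit.

Near that set all orbits are periodic, with Lipschitz period. The flow $\Phi_t$ of \eqref{ode} therefore satisfies $|D\Phi_t|\le C(1+|t|)$ there. Thus $\frac d{dt}\Phi_{-t}(\zeta(t))=O(|t|e^{2\gamma t})$, and $\Phi_{-t}(\zeta(t))$ has a limit $\zeta_0$ as $t\to-\infty$. Finally $\zeta(t)-\Phi_t(\zeta_0)=O(t^2e^{2\gamma t})$, and the orbit of $\zeta_0$ defines $U$.
\end{proof}

\section{Proof of Theorem \ref{break}}\label{S6}

Let $k\ge2$ and let $\phi\in[0,\pi]$ be the polar angle. For $u=\Lambda|x|^{-\alpha}e^{\alpha f(\phi)}$ and $\chi=-f'$, equation \eqref{eq} reads
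\begin{equation}\label{sph}
\chi'+k\chi\cot\phi+k=\alpha(1+\chi^2)+Ke^{Mf}(1+\chi^2)^{q/2}.
\end{equation}
We regard $(\alpha,q)$ as the parameters and allow $\alpha=0$. Consider the maximal solution with $f(0)=A>0$ and $\chi(0)=0$. It has $\chi'(0)>0$.

In $(0,\pi)$, all zeros of $\chi$ and of $\chi-\cot\phi$ are simple. Indeed, by uniqueness, a double zero would make $f$ either the zero solution or the cylindrical solution $Ke^{Mf}\sin^M\phi=k-1-\alpha$, which is singular at $0$. The following property is therefore open in $(\alpha,q)$:
\begin{equation}\tag{R}
\text{for some $A>0$, either $\chi$ has a zero or $\chi-\cot\phi$ has two zeros in $(0,\pi)$.}
\end{equation}

\begin{lem}\label{shoot}
If $\alpha>0$, $p>0$, $\delta\ge0$ and {\rm(R)} holds, then \eqref{sph} has a nonconstant solution that is smooth on $S^{n-1}$.
\end{lem}

\begin{proof}
Suppose that there is none. The function $w=\Lambda e^{\alpha f}$ satisfies
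\[
-(w'\sin^k\phi)'=\big(w^p(\alpha^2w^2+w'^2)^{q/2}-\alpha Kw\big)\sin^k\phi.
\]
Assume first that $w>0>w'$ on all of $(0,\pi)$. Then $J=-w'\sin^k\phi$ satisfies $J'\ge-C\sin^k\phi$, and $\liminf_{\phi\to\pi}J=0$ because $w$ is bounded. Hence $|w'|\le C(\pi-\phi)$. So $w$ is a $C^1$ weak solution on the sphere. It is positive by the strong maximum principle, and then smooth. This has been excluded.

Since $q<2$, $w'$ cannot blow up inside $(0,\pi)$ while $w$ is positive and decreasing. So for each $A$, either $\chi$ has a zero, or $w$ decreases to $0$ at some $\phi_0<\pi$. In the second case $w'(\phi_0)<0$, because $|w''|\le C(w+|w'|)$ near $\phi_0$. Both alternatives are open in $A$, so the same one holds for all $A>0$.

As $A\to0$, $\chi/A$ converges in $C^1[0,\frac\pi2]$ to a function $\psi$ with $\psi(0)=0<\psi'(0)$ and
\[
\big(\sin^{k+2}\phi\,(\psi/\sin\phi)'\big)'=(k+1-X)\,\psi\sin^{k+1}\phi.
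\]
Thus $\psi'>0$, and so $\chi'>0$, on $[0,\frac\pi2]$ for small $A$. At a first zero of $\chi'$ in $(\frac\pi2,\pi)$, the last term of \eqref{sph} would be less than $K$. Differentiating \eqref{sph} would then give $\chi''>(k-X)\chi\ge0$, which is impossible. So for small $A$, $\chi$ is increasing and $\chi-\cot\phi$ has exactly one zero.

The second alternative therefore holds for all $A$. The function $w'+\alpha w\cot\phi=\alpha w(\cot\phi-\chi)$ is positive near $0$, negative at $\phi_0$, and has simple zeros. The number of zeros is locally constant in $A$, hence always one. This contradicts (R).
\end{proof}

\begin{lem}\label{ret}
There is an absolute constant $\e>0$ such that {\rm(R)} holds whenever $k\ge2$, $q=1$ and $0\le\alpha\le\e\sqrt k$.
\end{lem}

\begin{proof}
In this proof $C$ denotes absolute constants and $\e$ is small. Suppose that (R) fails. Then for each $A$ we have $\chi>0$, and $\chi-\cot\phi$ has exactly one zero. This zero lies in $(0,\frac\pi2)$ and depends continuously on $A$. For $\phi<\frac\pi2$ put
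\begin{gather*}
t=\ln\tan\phi,\qquad S=\sin^2\phi,\qquad\bar S=1-S,\\
\sigma=\chi\tan\phi,\qquad Z=Ke^f\sin\phi,\qquad G=(S+\bar S\sigma^2)^{1/2}.
\end{gather*}
Then $G^2-(S+\bar S\sigma)^2=S\bar S(1-\sigma)^2$, and \eqref{sph} becomes
\begin{equation}\label{sys}
\dot\sigma=\sigma+\alpha G^2+ZG-k(S+\bar S\sigma),\qquad\dot Z=\bar SZ(1-\sigma),\qquad\dot S=2S\bar S.
\end{equation}
Define $t_0$ by $S(t_0)=\e/\sqrt k$, and let $N_0=\sqrt{\ln(1/\e)}$.

\emph{Step 1: if $\sigma\le1$ up to time $t_0$, then $Z(t_0)\le k\exp(CN_0/\sqrt k)$.}
Write $Z(t_0)=ke^T$ with $T=N/\sqrt k$, and assume $N\ge2$. On $[t_0-T,t_0]$ we have $Z\ge k$ and $\sigma\le G\le1$, so
\[
\dot\sigma\ge(Z-k)\sigma+\tfrac k4S(1-\sigma)^2.
\]
On the second half of this interval $Z-k\ge kT/2$. Hence $\sigma(t_0-T/2)\le e^{-N^2/4}<\frac12$. On the first half, therefore, $\dot\sigma\ge kS/16\ge\e\sqrt k\,e^{-2N}/16$. It follows that $e^{-N^2/4}\ge\e e^{-2N}/16$, and so $N\le CN_0$.

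\emph{Step 2: the choice of $A$.} For small $A$, $\sigma$ reaches $1$ after time $t_0$. Now fix $R$ and let $A\to\infty$. Since $\chi'\le Ke^A(1+\chi)+\alpha(1+\chi^2)$, the function $\chi$ stays bounded on $[0,Re^{-A}]$. So $Z\to KR$ at $\phi=Re^{-A}$. As $Z$ increases while $\sigma\le1$, Step 1 with $R$ large shows that $\sigma$ reaches $1$ before $t_0$. We may thus choose $A$ with $\sigma(t_0)=1$. Then $\xi=\sigma-1>0$ for $t>t_0$.

\emph{Step 3: $\sigma$ returns to $1$.} Let $Z_*=k-1-\alpha\ge k/4$. By \eqref{sys},
\[
\dot\sigma=(Z-Z_*)G+Z_*(G-S-\bar S\sigma)+(S+\alpha\bar S\sigma)\xi.
\]
Since $S+\bar S\sigma\le G\le\sigma$, the sum of the last two terms lies in $[0,(kS+\alpha)\sigma\xi]$. Put
\[
\tau=\sqrt k\,(t-t_0),\qquad a=\sqrt k\ln(Z/Z_*),\qquad b=\ln\sigma,\qquad h(a)=\sqrt k\,(e^{a/\sqrt k}-1).
\]
Then $b(0)=0$ and $0<a(0)\le CN_0$, by simplicity of the zero and Step 1. As long as $\tau\le N_0^2/8$ and $\sigma\le\e^{-1/4}$, we have $\bar S\ge\frac12$ and $kS+\alpha\le\sqrt{\e k}$. Hence
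\[
a_\tau=-\bar S\xi,\qquad b_\tau=\vartheta h(a)+\rho,\qquad\tfrac18\le\vartheta\le1,\qquad0\le\rho\le\e^{1/4}\min(1,b).
\]

While $a\ge-1$, we have $(\xi-b)_\tau=\xi b_\tau\le-e^{CN_0}a_\tau$, and so $b\le CN_0$. In this phase $ah(a)\ge a^2/2$, whence
\[
ab_\tau-ba_\tau\ge\tfrac1{16}a^2-\e^{1/4}|a|b+\tfrac12b^2\ge\tfrac1{32}(a^2+b^2).
\]
The polar angle of $(a,b)$ lies in $(0,\pi)$, so this phase lasts at most $32\pi$. Once $a\le-1$, we have $h(a)\le-\frac12$ and $b_\tau\le-\frac1{32}$. So the second phase lasts at most $CN_0$.

For small $\e$ the bound $\sigma\le\e^{-1/4}$ is thus never reached, and $b$ vanishes again before $\tau=N_0^2/8$. This contradicts $\xi>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{break}]
If $q=1$, then $\delta=\alpha=1/p$. So case (1) follows from Lemmas \ref{shoot} and \ref{ret}, with $C_0=1/\e$. By Lemma \ref{ret} and openness, (R) holds in a neighborhood of $(\alpha,q)=(0,1)$. Lemma \ref{shoot} then gives case (2).
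\end{proof}

\appendix
\section{Estimates of the admissible set}

\begin{lem}\label{app}
In cases (1) and (3) of Theorem \ref{main}, $(p,q)\in\mathbb A(n)$.
\end{lem}

\begin{proof}
Let $s_0=\max(\beta,\theta,-k\theta)$. For $s_0\le s\le k$ put
\[
X_\pm(s)=\frac{k-s}{s^2}\Big(\sqrt{(s-\beta)(s-\theta)}\pm\sqrt{(1-\beta)s+\beta\theta}\Big)^2.
\]
The inequality in Definition \ref{adm} is equivalent to $X_-(s)<X<X_+(s)$. We have $X_-<X_+$ on $(s_0,k)$, and $X_+(k)=0$. So it suffices to find $s_1\in[s_0,k)$ with $X<X_+(s_1)$: one then takes $s$ slightly below the first point after $s_1$ at which $X_+=X$.

\emph{Case (1).} Let $d=q-\frac1{k+1}=\beta-\theta$. The hypothesis says that $4\sqrt k\,|d|<k-X$. Put $x=2\sqrt k\,|d|$ and $s_1=\beta(1+x)$, so that $s_1\in[s_0,k)$. If $d=0$, then $X_+(s_1)=k>X$. Otherwise define $a,b\in[0,\frac\pi2]$ by
\[
\sin^2a=\frac1{1+x},\qquad\sin^2b=1-\beta+\theta\sin^2a.
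\]
Then $X_+(s_1)=(k-x)\cos^2(b-a)$. Moreover,
\[
\sin(b-a)\sin(b+a)=\Big(\frac x{k+1}-d\Big)\sin^2a,\qquad\sin(b+a)\ge\sin a\cos a.
\]
Since $x\le(k+1)|d|$, we get $\sin^2(b-a)\le4d^2/x$. Therefore
\[
k-X_+(s_1)\le x+4kd^2/x=4\sqrt k\,|d|<k-X.
\]

\emph{Case (3).} By \eqref{range}, $q-1>\frac1{k+1}$. So $s_0=k(q-1)>\beta$ and $X_+(s_0)=M\big(k-\frac M{q-1}\big)$. As $p\le0$, we have $\alpha\ge\frac M{q-1}$, that is, $X\le X_+(s_0)$. Finally $X_+$ has right derivative $+\infty$ at $s_0$, so any $s_1$ slightly larger than $s_0$ works.
\end{proof}

\end{document}
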